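\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{EXAMPLE}{Example}[section]
\newenvironment{example}{\begin{EXAMPLE}\rm}{\end{EXAMPLE}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cA}{\mathcal{A}}

\title{Spectral Shape of Typical Doubly-Generalized LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known formula for the spectral shape of a doubly-generalized LDPC (D-GLDPC) ensemble describes the average number of codewords, which may be dominated by rare codes. This paper determines the corresponding exponent for typical codes. For every irregular D-GLDPC ensemble, the normalized logarithm of the weight enumerator is shown to converge in probability at each argument in $(0,1]$. The limit is given, with an explicit error bound, by a decreasing sequence of finite optimization problems, the first of which is the $4\times4$ system of Flanagan, Paolini, Chiani and Fossorier. This yields the typical spectral shape on a set of weights of positive measure whenever the design rate is positive, and a necessary and sufficient condition for the average enumerator exponent to be typical. For regular LDPC ensembles of any degrees and positive design rate, the average spectral shape is proved to be typical at every interior weight where it is positive. In particular, Gallager's bound on their relative minimum distance is exact.
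\end{abstract}

\section{Introduction}

Low-density parity-check (LDPC) codes \cite{gallager} have repetition codes at the variable nodes (VNs) of their Tanner graph and single parity-check codes at the check nodes (CNs). Allowing arbitrary linear codes at the CNs gives Tanner codes \cite{tanner}, and allowing them on both sides gives doubly-generalized LDPC (D-GLDPC) codes \cite{wang}.

The distance properties of such ensembles are usually studied through the spectral shape
\[
G(\alpha)=\lim_{n\to\infty}\frac1n\log\E A_{\alpha n},
\]
where $n$ is the number of VNs and $A_w$ is the number of codewords of weight $w$. For LDPC ensembles it was computed in \cite{gallager,litsyn,burshtein,dru}. Flanagan, Paolini, Chiani and Fossorier \cite{fpcf} expressed it for every irregular D-GLDPC ensemble through four polynomial equations. For a code drawn from the ensemble, however, these results provide only an upper bound on $A_w$.

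Less is known about the value that $A_w$ actually takes. Nonrigorous statistical physics calculations predict that its exponent equals $G$ for regular LDPC ensembles \cite{montanari}, but not for irregular ones \cite{dmu}. In the regular case the second moment was studied by Rathi \cite{rathi} and by Barak and Burshtein \cite{barak}. Rathi's lower bound on $A_w$ holds with a constant probability, under conditions that must be checked for each pair of degrees and each weight. Recently Silas \cite{silas} used the second moment and small subgraph conditioning to show that the distance threshold of LDPC codes approaches that of random linear codes as the degrees grow. The same method settles two related problems at fixed degrees, with $1$-in-$k$ and $2$-in-$k$ constraints in place of parity checks \cite{moore,pp}. For irregular LDPC ensembles the typical total number of codewords is known \cite{rank}, and for the ferromagnetic Ising model on tree-like graphs so is the typical free energy \cite{dm}. We know of no earlier rigorous formula for the typical weight enumerator of general irregular LDPC ensembles, or of their generalizations.

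In this paper the main theorem of \cite{fpcf} is carried from the ensemble average to typical codes, for the same class of ensembles. Its formula becomes the term $G_0$ of a sequence $G_0\ge G_1\ge\cdots$, in which $G_d$ accounts for the depth-$d$ neighborhoods of the nodes. The limit determines the typical exponent of $\sum_wA_wx^w$ for all $0<x\le1$, and it is the typical spectral shape at every weight selected by such an $x$. We also characterize when the first term is already exact. For regular LDPC ensembles we treat the remaining weights as well, including the nonconcave part of $G$ where the minimum distance lies. This proves the conjecture recorded in \cite{rathi}, for all degrees with positive design rate and with probability tending to one.

Several ideas are borrowed. Conditioning a first moment on neighborhoods, and the monotonicity of the resulting entropies, come from Bowen \cite{bowen} and Bordenave and Caputo \cite{bc}; see also \cite{bapst}. Our matching lower bound is of Bethe type. Such a bound for weight enumerators was stated by Ruozzi \cite{ruozzi}. We need a version for inconsistent marginals, and prove it by a different method.\footnote{The argument in \cite{ruozzi} uses Lemma~5.5 there, which implies that an $M$-fold cover of a matrix has at least $M$ times its rank. This fails over $\F_2$. The matrix with rows $110$, $011$, $111$ is invertible. Replace the entries of its last row by $I,P,P^2$, with $P$ a cyclic shift of order $3$, and its other ones by $I$. The resulting cover is singular, because $I+P+P^2$ is.} The proof combines the Griffiths--Kelly--Sherman inequalities \cite{ks,ginibre} with an edge-by-edge induction like that used for stable polynomials in \cite{sv}.

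Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:main} states the main result. Regular LDPC codes are treated in Section~\ref{sec:regular}. Sections~\ref{sec:proof} and~\ref{sec:lemmas} contain the deferred proofs, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries and Notation}\label{sec:prelim}

The ensemble is that of \cite{fpcf}. There are finitely many VN and CN types. A node of type $t$ has $q_t$ numbered sockets and a binary linear local code of length $q_t$ and minimum distance at least $2$. A VN also has a generator matrix. The fraction of edges meeting type $t$ is $\lambda_t>0$ for a VN type and $\rho_t>0$ for a CN type. The average VN degree is $\bar q=(\sum_t\lambda_t/q_t)^{-1}$. There are $\kappa_tn$ nodes of type $t$, where $\kappa_t$ is $\bar q\lambda_t/q_t$ or $\bar q\rho_t/q_t$, respectively. The $\bar qn$ VN sockets are joined to the CN sockets by a uniformly random matching. The block length is $K_sn$ and the design rate is $R$.

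The \emph{state} $\sigma$ of a VN is its local information word, and the state of a CN is its local codeword. In both cases the bit $b_i(\sigma)$ at socket $i$ is linear in $\sigma$. We write $|\sigma|$ for the Hamming weight of a VN state, and put $|\sigma|=0$ at a CN. A codeword is a choice of states for which the two ends of every edge carry the same bit, and its weight is the sum of the $|\sigma|$. Let
\[
W(x)=\sum_wA_wx^w,\qquad A(\alpha,\varepsilon)=\sum_{|w-\alpha n|\le\varepsilon n}A_w .
\]
Logarithms are natural. We write $H$ for entropy, $h$ for binary entropy, $I$ for mutual information and $D(\cdot\|\cdot)$ for binary divergence. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one along the admissible values of $n$.

\begin{definition}
The depth-$0$ \emph{view} of a socket is a blank symbol. Its depth-$(d+1)$ view consists of its index, the type of its node, and the depth-$d$ views of the partners of the other sockets of that node. The depth-$d$ \emph{class of an edge} is the pair of depth-$d$ views of its two sockets. The depth-$d$ \emph{class of a node} is its type together with the depth-$d$ views of the partners of all its sockets.
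\end{definition}

A view determines all shallower views, so the class of a node determines the classes of its edges at the same depth. Define random views $\sV_d$ and $\sC_d$ recursively. To form $\sV_{d+1}$, choose a type $t$ with probability $\lambda_t$, a uniform socket index, and independent copies of $\sC_d$ for the other sockets. Form $\sC_{d+1}$ in the same way from $\rho_t$ and $\sV_d$. The two families are taken independent, and within each family shallower views are truncations of deeper ones.

For a node class $\xi$ of type $t$, let $\nu(\xi)$ be $\kappa_t$ times the product of the probabilities of its $q_t$ views. By the standard convergence of neighborhoods to the tree ensemble \cite[Ch.~3]{mct}, the number of nodes of class $\xi$, divided by $n$, tends to $\nu(\xi)$ in probability. Likewise the empirical law of the edge classes tends to that of $(\sV_d,\sC_d)$.

A depth-$d$ VN class $\xi$ with a marked socket carries the same information as a value of $(\sV_{d+1},\sC_d)$, and this value has probability $\nu(\xi)/\bar q$. The same holds for CN classes and $(\sV_d,\sC_{d+1})$.

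\begin{definition}
A depth-$d$ \emph{profile} $\mu$ assigns a distribution $\mu_\xi$ on states to each depth-$d$ node class. Let $p'=p'(\sV_{d+1},\sC_d)$ and $p''=p''(\sV_d,\sC_{d+1})$ be the resulting probabilities of a $1$ at a marked VN socket and a marked CN socket. The profile is \emph{balanced} if
\[
\E[p'\mid\sV_d,\sC_d]=\E[p''\mid\sV_d,\sC_d].
\]
The common value is denoted by $p$, and the \emph{entropy} and \emph{weight} of the profile are
\[
S_d(\mu)=\sum_\xi\nu(\xi)H(\mu_\xi)-\bar q\,\E h(p),\qquad
\alpha(\mu)=\sum_\xi\nu(\xi)\,\E_{\mu_\xi}|\sigma| .
\]
\end{definition}

\section{Typical Spectral Shape of Irregular D-GLDPC Code Ensembles}\label{sec:main}

Maximizing over balanced depth-$d$ profiles, with $\max\emptyset=-\infty$, define
\begin{equation}\label{eq:Gd}
G_d(\alpha)=\max_{\alpha(\mu)=\alpha}S_d(\mu),\qquad
\varphi_d(x)=\max_\mu\,[S_d(\mu)+\alpha(\mu)\log x].
\end{equation}
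These are finite-dimensional problems. At an interior stationary point there are multipliers $y_c,z_c$, one pair for each edge class $c$, such that
\begin{equation}\label{eq:system}
\mu_\xi(\sigma)\propto x^{|\sigma|}\prod_iy_{c_i}^{b_i(\sigma)}\ \text{at VNs},\qquad
\mu_\xi(\sigma)\propto\prod_iz_{c_i}^{b_i(\sigma)}\ \text{at CNs},\qquad
p_c=\frac{y_cz_c}{1+y_cz_c},
\end{equation}
where $c_i$ is the class of the edge at socket $i$. At depth $0$ there is a single edge class, and \eqref{eq:system} with the balance and weight constraints is the $4\times4$ system of \cite[Theorem~III.1]{fpcf}. Thus $G_0$ is the function $G$ of that paper, the largest value being understood if the system has several solutions.

Our main result is the following.

\begin{theorem}\label{thm:main}
For every D-GLDPC ensemble, $G_d$ and $\varphi_d$ are nonincreasing in $d$. Their limits $G_\infty$ and $\varphi$ have these properties.
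\begin{enumerate}
\item For $0<x\le1$, $\frac1n\log W(x)\to\varphi(x)$ in probability, and for $d\ge1$
\begin{equation}\label{eq:rate}
0\le\varphi_d(x)-\varphi(x)\le4\bar q\sqrt{(\log2)/d}.
\end{equation}
\item For every $\alpha$ and every $g>G_\infty(\alpha)$, there is $\varepsilon>0$ such that $A(\alpha,\varepsilon)\le e^{ng}$ w.h.p.
\item Let $\cA$ be the closure of the set of values $x\varphi'(x)$, over the points $x\in(0,1)$ where $\varphi$ is differentiable. If $\alpha\in\cA$, then
\[
G_\infty(\alpha)=\inf_{0<x\le1}[\varphi(x)-\alpha\log x],
\]
and $A(\alpha,\varepsilon)\ge e^{ng}$ w.h.p.\ for every $g<G_\infty(\alpha)$ and every $\varepsilon>0$.
\item The set $\cA$ lies in $[0,K_s/2]$ and has Lebesgue measure at least $\varphi(1)/2\ge\frac12K_sR\log2$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. Parts 2 and 3 say that $G_\infty$ bounds the typical spectral shape everywhere and equals it on $\cA$. The set $\cA$ is an interval with one gap for each jump of $\varphi'$. Windows of weights are used because parity constraints may exclude individual weights. Taking $x=1$ shows that the actual rate of the code converges in probability to $\varphi(1)/(K_s\log2)$.

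The next result identifies the cases in which the formula of \cite{fpcf} needs no correction.

\begin{corollary}\label{cor:equal}
For $0<x\le1$ the following are equivalent:
\begin{enumerate}
\item $\varphi(x)=\varphi_0(x)$;
\item $\varphi_1(x)=\varphi_0(x)$;
\item some profile attaining $\varphi_0(x)$ gives the same probability of a $1$ to every socket of every node type.
\end{enumerate}
When they hold, $W(x)\ge e^{n\varphi_0(x)}$ for every code in the ensemble.
\end{corollary}

\section{Typical Spectral Shape of Regular LDPC Codes}\label{sec:regular}

We now consider LDPC codes with VN degree $l$ and CN degree $r$, where $2\le l<r$. Here the typical spectrum can be found outside $\cA$ too, and at individual weights. The lemmas of this section are proved in Section~\ref{sec:lemmas}.

Put $j=l-1$, $k=r-1$ and $m=ln/r$. Let $\mathsf M=1$ for even $r$ and $\mathsf M=k/r$ for odd $r$. For $0<\alpha<\mathsf M$, let $Q$ be the distribution on even-weight words of length $r$ that is proportional to $z^{\mathrm{weight}}$, with $z>0$ chosen so that the mean weight is $r\alpha$. Then
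\[
G(\alpha)=(1-l)h(\alpha)+\frac lrH(Q).
\]
With $a_0=(1-z)/(1+z)$, the $Q$-means of $(-1)^{c_1}$ and $(-1)^{c_1+c_2}$ are $(a_0+a_0^k)/(1+a_0^r)$ and $(a_0^2+a_0^{k-1})/(1+a_0^r)$. Hence two coordinates have correlation coefficient
\[
\theta=\frac{a_0^{k-1}}{1+a_0^2+\dots+a_0^{2k-2}} .
\]
The AM--GM inequality gives $|\theta|\le1/k$, so $jk\theta^2<1$. Finally, let $\Lambda_i=(jk)^i/(2i)$.

\begin{theorem}\label{thm:regular}
Let $2\le l<r$, $0<\alpha<\mathsf M$ and $G(\alpha)>0$. If $w/n\to\alpha$ with $lw$ even, then
\[
\frac{A_w}{\E A_w}\longrightarrow\prod_{i\ge1}(1+\theta^i)^{Z_i}e^{-\Lambda_i\theta^i}
\]
in distribution, where the $Z_i$ are independent Poisson variables with means $\Lambda_i$. The limit is almost surely positive. In particular, $\frac1n\log A_w\to G(\alpha)$ in probability.
\end{theorem}

If $lw$ is odd then $A_w=0$, and if $G(\alpha)<0$ then $A_w=0$ w.h.p.\ by Markov's inequality. So only the zeros of $G$ and the endpoints are left out.

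The proof rests on the exponent for pairs of codewords. Let $p_o$ be the distribution on $\F_2^2$ with both means $\alpha$ and $p_o(11)=o$. Let $\Psi(\alpha,o)$ be the largest entropy of a pair of even-weight words of length $r$ whose coordinate pairs have average law $p_o$. Put
\[
\Phi(\alpha,o)=(1-l)H(p_o)+\frac lr\Psi(\alpha,o).
\]
This function is upper semicontinuous, with $\Phi(\alpha,\alpha^2)=2G(\alpha)$ and $\Phi(\alpha,\alpha)=G(\alpha)$.

\begin{lemma}\label{lem:nomax}
For $0<\alpha<\mathsf M$, the function $\Phi(\alpha,\cdot)$ is smooth on $(\alpha^2,\alpha)$, and its second derivative is positive at each stationary point in that interval. Consequently, if $G(\alpha)>0$, then $\Phi(\alpha,o)<2G(\alpha)$ for $\alpha^2<o\le\alpha$.
\end{lemma}

\begin{lemma}\label{lem:second}
Under the hypotheses of Theorem~\ref{thm:regular}, $\E A_w=e^{nG(\alpha)+o(n)}$ and
\[
\limsup_{n\to\infty}\frac{\E A_w^2}{(\E A_w)^2}\le(1-jk\theta^2)^{-1/2}.
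\]
\end{lemma}

\begin{lemma}\label{lem:cycles}
Under the same hypotheses, the numbers of cycles of lengths $2,4,6,\dots$ converge jointly to independent Poisson variables with means $\Lambda_i$. When the law of the graph is reweighted by $A_w/\E A_w$, the same holds with means $\Lambda_i(1+\theta^i)$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:regular}]
We have $\theta^i>-1$ and $\sum_i\Lambda_i\theta^{2i}=-\frac12\log(1-jk\theta^2)<\infty$. Lemmas~\ref{lem:second} and~\ref{lem:cycles} therefore supply the hypotheses of Lemma~\ref{lem:janson}, with $\delta_i=\theta^i$.
\end{IEEEproof}

For $3\le l<r$, it is known that $G$ has a unique zero $\alpha^*$ in $(0,1/2]$, and that the minimum distance $d_{\min}$ exceeds $\alpha n$ w.h.p.\ for every $\alpha<\alpha^*$ \cite{gallager,yang}. Since $G(1/2)>0$, Theorem~\ref{thm:regular} applies throughout $(\alpha^*,1/2]$ and gives the reverse bound.

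\begin{corollary}\label{cor:dmin}
For all $3\le l<r$, $d_{\min}/n\to\alpha^*$ in probability.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove a lower bound for individual codes and an upper bound for random ones. We then show that the two nearly meet at a suitable depth.

\subsection{A Lower Bound for Every Code}

\begin{lemma}\label{lem:bethe}
Fix a Tanner graph and $0<x\le1$. Assign an arbitrary distribution $\mu_u$ on states to each node $u$, and let $p'_e,p''_e$ be the resulting probabilities of a $1$ at the two ends of edge $e$. Then
\[
\log W(x)\ge\sum_u\big[H(\mu_u)+\E_{\mu_u}|\sigma|\log x\big]-\sum_e\max\{h(p'_e),h(p''_e)\}.
\]
\end{lemma}

\begin{IEEEproof}
Choose $p_e\in(0,1/2]$ at least as large as both $\min\{p'_e,1-p'_e\}$ and $\min\{p''_e,1-p''_e\}$. Put $\omega_e=p_e/(1-p_e)\le1$.

We cut the edges one at a time in the sum defining $W(x)$. To cut $e$ means to drop the constraint that its end bits $b,b'$ agree, and to multiply each term by $y^bz^{b'}$ for some $y,z\in(0,1]$. At every stage the sum has the form considered in Lemma~\ref{lem:gks}. We claim that $y,z$ can be chosen with $yz=\omega_e$ so that the sum is multiplied by at most $1+\omega_e$.

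Let $Z_{bb'}$ be the sum with the constraint dropped and the end bits fixed to $b,b'$, normalized so that $Z_{00}=1$. The sum before the cut is $1+Z_{11}$. By Lemma~\ref{lem:gks}, $Z_{10},Z_{01}\le1$ and $Z_{10}Z_{01}\le Z_{11}\le1$. Hence there are $\zeta\in[Z_{10},1]$ and $\zeta'\in[Z_{01},1]$ with $\zeta\zeta'=Z_{11}$. The sum after the cut is at most $(1+\zeta y)(1+\zeta'z)$.

Take $y=\max\{\zeta',\omega_e\}$ and $z=\omega_e/y$. If $\zeta'\ge\omega_e$, this product equals $(1+\zeta\zeta')(1+\omega_e)$. Otherwise it is smaller than that by $(1-\zeta)(\omega_e-\zeta')\ge0$. The claim follows.

When all edges have been cut, each socket $(u,i)$ has received a number $y_{u,i}\in(0,1]$, and the sum factorizes:
\begin{equation}\label{eq:cut}
\prod_uF_u\le W(x)\prod_e(1+\omega_e),\qquad F_u=\sum_\sigma x^{|\sigma|}\prod_iy_{u,i}^{b_i(\sigma)} .
\end{equation}
In $F_u$, complement every socket bit whose $\mu_u$-probability of being $1$ exceeds $1/2$. By Lemma~\ref{lem:gks} this does not increase $F_u$. The bit on edge $e$ now has mean at most $p_e$. Jensen's inequality and $\log y_{u,i}\le0$ give
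\[
\log F_u\ge H(\mu_u)+\E_{\mu_u}|\sigma|\log x+\sum_ip_{e(u,i)}\log y_{u,i}.
\]
Substitute this in \eqref{eq:cut}. Edge $e$ contributes $p_e\log\omega_e-\log(1+\omega_e)=-h(p_e)$. Finally, let each $p_e$ decrease to the larger of its two lower bounds.
\end{IEEEproof}

\subsection{An Upper Bound at Each Depth}

\begin{lemma}\label{lem:upper}
If $g>\varphi_d(x)$, then $W(x)\le e^{ng}$ w.h.p. If $g>G_d(\alpha)$, then there is $\varepsilon>0$ such that $A(\alpha,\varepsilon)\le e^{ng}$ w.h.p.
\end{lemma}

\begin{IEEEproof}
Condition on the depth-$d$ class of every node. This assigns an edge class to each socket, and the matching pairs sockets of equal edge class.

Conversely, any rematching within edge classes preserves the node classes. Indeed, the new partner of a socket had the same depth-$d$ view as its old partner. Thus, if all depth-$i$ views are unchanged for some $i<d$, so are all depth-$(i+1)$ views. By induction the depth-$d$ views, and then the node classes, are unchanged. The conditional law of the graph is therefore that of independent uniform matchings, one for each edge class.

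Let there be $n_\xi$ nodes of class $\xi$ and $n_c$ edges of class $c$. At most $\exp(\sum_\xi n_\xi H(\mu_\xi))$ choices of states have given empirical distributions $\mu_\xi$. Such a choice can be a codeword only if, in each class $c$, both sides have the same number $p_cn_c$ of ones. In that case it is a codeword with probability
\[
\prod_c\binom{n_c}{p_cn_c}^{-1}\le n^{O(1)}\exp\Big(-\sum_cn_ch(p_c)\Big).
\]
There are $n^{O(1)}$ possible empirical profiles. So the conditional means of $W(x)$ and $A(\alpha,\varepsilon)$ are bounded, up to polynomial factors, by the exponentials of $n$ times the maxima in \eqref{eq:Gd}. Here the class frequencies are the empirical ones, and for $A(\alpha,\varepsilon)$ the weight constraint is relaxed by $\varepsilon$.

By compactness these maxima are upper semicontinuous in the frequencies and in $\varepsilon$. Since the frequencies converge in probability, Markov's inequality gives both assertions.
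\end{IEEEproof}

\subsection{Comparison of Consecutive Depths}

Let $\mu$ be a balanced profile of depth $d+1$, with edge marginal $p$. Its \emph{projection} $\bar\mu$ is obtained by averaging $\mu$, with weights $\nu$, over the classes that refine each depth-$d$ class.

Write $\sV,\sC$ for the depth-$d$ views and $\sV^+,\sC^+$ for the depth-$(d+1)$ views. The socket marginals of $\bar\mu$ are
\begin{equation}\label{eq:proj}
\bar p'=\E[p\mid\sV^+,\sC],\qquad\bar p''=\E[p\mid\sV,\sC^+].
\end{equation}
Hence $\bar\mu$ is balanced, with edge marginal $\E[p\mid\sV,\sC]$, and $\alpha(\bar\mu)=\alpha(\mu)$.

\begin{lemma}\label{lem:mono}
$S_{d+1}(\mu)\le S_d(\bar\mu)$.
\end{lemma}

\begin{IEEEproof}
Let $X$ be a bit that equals $1$ with probability $p$, given $(\sV^+,\sC^+)$. Fix a depth-$d$ VN class $\xi$. Draw the refined incoming views $\sC_1^+,\dots,\sC_q^+$, which are independent given $\xi$, and then draw a state $\sigma$ according to $\mu$. Projection increases the entropy at this node by
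\begin{equation}\label{eq:node}
I(\sigma;\sC_1^+,\dots,\sC_q^+\mid\xi)\ge\sum_iI(\sigma;\sC_i^+\mid\xi)\ge\sum_iI(b_i(\sigma);\sC_i^+\mid\xi).
\end{equation}
Summed with weights $\nu(\xi)$, the right side is $\bar q\,I(X;\sC^+\mid\sV^+,\sC)$. In the same way the CN entropies increase by at least $\bar q\,I(X;\sV^+\mid\sV,\sC^+)$. The subtracted edge term increases by
\[
\bar q\,I(X;\sV^+,\sC^+\mid\sV,\sC)=\bar q\,I(X;\sV^+\mid\sV,\sC)+\bar q\,I(X;\sC^+\mid\sV^+,\sC).
\]
Since $\sV^+$ and $\sC^+$ are independent given $(\sV,\sC)$, we obtain
\begin{equation}\label{eq:slack}
S_d(\bar\mu)-S_{d+1}(\mu)\ge\bar q\,[I(X;\sV^+\mid\sV,\sC^+)-I(X;\sV^+\mid\sV,\sC)]=\bar q\,I(\sV^+;\sC^+\mid X,\sV,\sC)\ge0 .
\end{equation}
\end{IEEEproof}

In particular, $G_d$ and $\varphi_d$ are nonincreasing in $d$.

\subsection{Completion of the Proof}

\emph{Part 1.} We use the inequality
\begin{equation}\label{eq:hlip}
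|h(a)-h(b)|\le2\sqrt{D(a\|b)}.
\end{equation}
To prove it, write $a=\sin^2\vartheta$ and $b=\sin^2\vartheta'$ with angles in $[0,\pi/2]$. With $t=\log\cot\vartheta$, we have $|dh/d\vartheta|=2|t|/\cosh t\le2$. Jensen's inequality gives $D(a\|b)\ge-2\log\cos(\vartheta-\vartheta')\ge(\vartheta-\vartheta')^2$, and \eqref{eq:hlip} follows.

Fix $K\ge1$ and a profile attaining $\varphi_K(x)$. Let $\mu^{(d)}$, $0\le d\le K$, be its successive projections, with edge marginals $p_d$. The numbers $J_d=\E h(p_d)-\E h(p_{d+1})$ are nonnegative and their sum is at most $\log2$. Choose $d<K$ with $J_d\le(\log2)/K$.

Let $p',p''$ be the socket marginals of $\mu^{(d)}$. By \eqref{eq:proj} and the concavity of $h$,
\[
\E D(p'\|p_d)=\E h(p_d)-\E h(p')\le J_d,
\]
and the same holds for $p''$. Thus \eqref{eq:hlip} gives
\[
\E\max\{h(p'),h(p'')\}\le\E h(p_d)+4\sqrt{J_d}.
\]
Apply Lemma~\ref{lem:bethe} to the random graph, giving each node the distribution that $\mu^{(d)}$ assigns to its class. The class frequencies converge, so up to a term that tends to zero in probability,
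\[
\frac1n\log W(x)\ge S_d(\mu^{(d)})+\alpha(\mu^{(d)})\log x-4\bar q\sqrt{J_d}
\ge\varphi_K(x)-4\bar q\sqrt{(\log2)/K}.
\]
The last step uses Lemma~\ref{lem:mono}. Lemma~\ref{lem:upper} supplies the upper bound $\varphi_{K'}(x)$ for every $K'$. Letting $K'\to\infty$ proves \eqref{eq:rate}, and letting $K\to\infty$ proves the convergence.

\emph{Part 2.} Choose $d$ with $G_d(\alpha)<g$ and apply Lemma~\ref{lem:upper}.

\emph{Part 3.} The function $f(s)=\varphi(e^s)$ is convex and nonnegative on $(-\infty,0]$. Let $\Gamma(\alpha)=\inf_{s\le0}[f(s)-\alpha s]$. This is finite, concave and upper semicontinuous on $[0,\infty)$, and hence continuous there. By \eqref{eq:Gd}, $G_\infty\le\Gamma$.

Suppose that $\alpha=f'(s)$ for some $s<0$, and fix $\varepsilon>0$. For $t>0$, the weights above $(\alpha+\varepsilon)n$ contribute at most $W(e^{s+t})e^{-t(\alpha+\varepsilon)n}$ to $W(e^s)$. For small $t$, Part~1 shows that this is an exponentially small fraction of $W(e^s)$ w.h.p. The weights below $(\alpha-\varepsilon)n$ are handled with $-t$ in place of $t$. Hence w.h.p.
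\[
A(\alpha,\varepsilon)\ge\tfrac12W(e^s)e^{-s\alpha n-|s|\varepsilon n}.
\]
We have $f(s)-\alpha s=\Gamma(\alpha)$, and the window may be shrunk at will. So $A(\alpha,\varepsilon)\ge e^{ng}$ w.h.p.\ for all $g<\Gamma(\alpha)$ and $\varepsilon>0$.

By the continuity of $\Gamma$, this statement extends to every $\alpha\in\cA$. Comparison with Part~2 gives $\Gamma\le G_\infty$ on $\cA$, as required.

\emph{Part 4.} Let $f_n(s)=\frac1n\E\log W(e^s)$, which tends to $f(s)$ by bounded convergence. Give each codeword probability proportional to $e^{s\cdot\mathrm{weight}}$. By Lemma~\ref{lem:gks}, every code bit has mean at most $1/2$, and any two code bits have nonnegative covariance. Therefore $f_n'\le K_s/2$ and $f_n''\ge f_n'/2$.

In the limit, $f'\le K_s/2$ and $f'-f/2$ is nondecreasing. Also $f(-\infty)=0$, because $1\le W(x)\le(1+x)^{K_sn}$. The measure of $\cA$ is the total increase of $f'$ less the sum of its jumps. Since $f$ is continuous, the nondecreasing function $f'-f/2$ has the same jumps as $f'$. So the measure is at least $[f(0)-f(-\infty)]/2=\varphi(1)/2$. Finally, every code has dimension at least $RK_sn$, which gives $\varphi(1)\ge K_sR\log2$. \hfill\IEEEQED

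\subsection{Proof of Corollary~\ref{cor:equal}}

If statement 3 holds, Lemma~\ref{lem:bethe} gives $W(x)\ge e^{n\varphi_0(x)}$ for every graph, and statement 1 follows. Statement 1 implies statement 2 by monotonicity.

Assume statement 2, and let $\mu$ attain $\varphi_1(x)$. Then $\bar\mu$ attains $\varphi_0(x)$, and equality holds in \eqref{eq:node} and \eqref{eq:slack} with $d=0$. Let $\bar p=\Pr(X=1)$. If $\bar p\in\{0,1\}$, statement 3 is immediate, so suppose that $0<\bar p<1$.

Equality in \eqref{eq:node} says that the incoming views at a VN are independent given its state, and that the $i$th depends on the state only through $b_i(\sigma)$. Equality in \eqref{eq:slack} says that each is produced from its bit by the same channel $T(\cdot\mid b)=\Pr(\sC^+=\cdot\mid X=b)$.

Unconditionally, these views are independent copies of $\sC^+$. Thus $T^{\otimes q}$ has the same output law whether its input is the local codeword or $q$ independent Bernoulli$(\bar p)$ bits. If the two rows of $T$ differed, $T^{\otimes q}$ would be injective on distributions. The local codeword would then take every value in $\F_2^q$, which is impossible with minimum distance at least $2$.

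So $X$ is independent of $\sC^+$, which means that every CN socket has marginal $\bar p$ under $\bar\mu$. Exchanging the roles of VNs and CNs completes the proof. \hfill\IEEEQED

\section{Proofs of Lemmas in Section~\ref{sec:regular}}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:nomax}}

\emph{Step 1: Parametrization.} The law $p_{\alpha^2}$ is interior to the set of feasible average laws, and $p_\alpha$ is feasible. Hence $p_o$ is interior for $\alpha^2\le o<\alpha$. The pair attaining $\Psi$ then consists of $r$ independent symbols with a positive law $\pi$ on $\F_2^2$, conditioned to have sum zero. The law $\pi$ is unique and smooth in $o$, and $\pi(01)=\pi(10)$ by symmetry.

For a positive law $\pi$ on $\F_2^2$, write
\[
L(\pi)=\log\frac{\pi(00)\pi(11)}{\pi(01)\pi(10)} .
\]
Then $dH(p_o)/do=-L(p_o)$, and the Lagrange conditions give $d\Psi/do=-rL(\pi)$. The function $\Psi$ has negative second derivative in $o$ and is largest at $o=\alpha^2$. So $L(\pi)$ is positive on $(\alpha^2,\alpha)$ and has positive derivative there.

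The law $p_o$ is proportional to the pointwise product of $\pi$ and its $k$-fold convolution $\pi^{*k}$. Thus $L(p_o)=L(\pi)+L(\pi^{*k})$, and
\[
\frac{d\Phi}{do}=jL(\pi^{*k})-L(\pi).
\]
Let $a,a,c$ be the $\pi$-means of $(-1)^b$, $(-1)^{b'}$ and $(-1)^{b+b'}$. Then $e^{L(\pi)}-1=4(c-a^2)/(1-c)^2>0$. We may therefore write
\[
c=e^{-2\tau},\qquad a=ye^{-\tau},\qquad\tau>0,\quad|y|<1,\quad s=y^2 .
\]
Convolution raises $a$ and $c$ to the power $k$, so
\begin{equation}\label{eq:Phiprime}
\frac{d\Phi}{do}=j\log(1+V)-\log(1+U),\qquad U=\frac{1-s}{\sinh^2\tau},\quad V=\frac{1-s^k}{\sinh^2k\tau}.
\end{equation}
Note that $V\le U/k$, since $1-s^k\le k(1-s)$ and $\sinh k\tau\ge k\sinh\tau$. The condition on the means of $p_o$ reads
\begin{equation}\label{eq:curve}
1-2\alpha=\frac{a+a^k+a^kc+ac^k}{1+2a^r+c^r}=\frac{y\cosh k\tau+y^k\cosh\tau}{\cosh r\tau+y^r}.
\end{equation}

\emph{Step 2: The slope of the curve \eqref{eq:curve}.} Put $\beta=y^{k-1}$ and $Y=\sinh k\tau+k\beta\sinh\tau$. Differentiating \eqref{eq:curve} gives $N_1\,dy=yN_2\,d\tau$, where
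\begin{align*}
N_1&=(1-s^k)\cosh\tau+k\beta(1-s)\cosh k\tau+Y\sinh r\tau,\\
N_2&=(1-s^k)\sinh\tau+k\beta(1-s)\sinh k\tau+Y\cosh r\tau+k\sinh\tau+\beta\sinh k\tau .
\end{align*}
Let $u=r\tau/2$ and $u'=(k-1)\tau/2$, so that $u-\tau=k\tau-u=u'$. The addition formulas give
\begin{align*}
N_1\cosh u-N_2\sinh u&=[1-s^k+k\beta(1-s)]\cosh u'+(1-\beta)(\sinh k\tau-k\sinh\tau)\sinh u,\\
N_2\cosh u-N_1\sinh u&=(1+\beta)(\sinh k\tau+k\sinh\tau)\cosh u-[1-s^k-k\beta(1-s)]\sinh u'.
\end{align*}
By AM--GM, $k|\beta|(1-s)\le1-s^k$. The first expression is therefore positive.

In the second expression, the square bracket is at most
\[
2(1-s^k)=2\big(1-|\beta|^{2k/(k-1)}\big)\le\frac{4k}{k-1}(1-|\beta|),
\]
while
\[
(\sinh k\tau+k\sinh\tau)\cosh u\ge2k\tau\cosh u'\ge\frac{4k}{k-1}\sinh u'.
\]
So the second expression is nonnegative. Solving for $N_1$ and $N_2$ shows that both are positive. Hence $\tau$ is a local parameter on the curve, and
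\begin{equation}\label{eq:eta}
\frac{ds}{d\tau}=2\eta s,\qquad\text{where}\quad0<\eta:=\frac{N_2}{N_1}<\coth u .
\end{equation}

\emph{Step 3: The second derivative.} Along the curve,
\[
\ell_U:=-\frac12\frac{d\log U}{d\tau}=\coth\tau+\frac{\eta s}{1-s},\qquad
\ell_V:=-\frac12\frac{d\log V}{d\tau}=k\coth k\tau+\frac{k\eta s^k}{1-s^k}.
\]
Since $\ell_U>0$ and $U$ has positive derivative in $o$, we have $d\tau/do<0$. By \eqref{eq:Phiprime}, $d^2\Phi/do^2$ has the sign of
\[
\frac{jV}{1+V}\,\ell_V-\frac U{1+U}\,\ell_U .
\]
At a stationary point, $1+U=(1+V)^j$. The convexity of $i\mapsto(1+V)^{-i}$ and the bound $V\le U/k$ then give
\[
\frac U{1+U}=\frac V{1+V}\sum_{i=0}^{j-1}(1+V)^{-i}
\le\frac{jV}{1+V}\cdot\frac12\Big(1+\frac{1+V}{1+U}\Big)
\le\frac{jV}{1+V}\Big(1-\frac{k-1}{2k}\,\frac U{1+U}\Big).
\]
It thus suffices to prove that $\ell_V-\ell_U+\frac{k-1}{2k}\frac U{1+U}\ell_U>0$. After multiplication by $2/(k-1)$, this becomes
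\begin{equation}\label{eq:key}
2\gamma-\eta\Delta+\frac{(1-s)\coth\tau+\eta s}{k(\sinh^2\tau+1-s)}>0,
\end{equation}
where
\[
\gamma=\frac{k\coth k\tau-\coth\tau}{k-1}>0,\qquad
\Delta=\frac2{k-1}\Big(\frac s{1-s}-\frac{ks^k}{1-s^k}\Big).
\]

\emph{Step 4: Proof of \eqref{eq:key}.} The left side is affine in $\eta$ and positive at $\eta=0$. By \eqref{eq:eta}, it is enough to check $\eta=1/T$, where $T=\tanh u$. Put $\varrho=(2/r)T\coth\tau$, which lies in $(0,1)$ because $r>2$. At $\eta=1/T$, the left side of \eqref{eq:key}, multiplied by $T$, is at least
\begin{equation}\label{eq:key2}
2\gamma T-\Delta+\varrho\,\frac{r(1-s)/2+s}{k(\sinh^2\tau+1-s)}.
\end{equation}

We bound the fraction first. The number $(k-1)\Delta/2$ is the mean of the distribution on $\{0,\dots,k-1\}$ proportional to $s^i$. Hence $0\le\Delta\le1$ and $(k-1)\Delta/2\le s/(1-s)$. It follows that $k\Delta\le r/2+s/(1-s)$, and so
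\[
r(1-s)/2+s\ge\Delta\max\{k(1-s),1\}.
\]
Also $k\sinh^2\tau\le(r/2)^2\sinh^2\tau\le\sinh^2u$, so
\[
k(\sinh^2\tau+1-s)\le\max\{k(1-s),1\}\cosh^2u .
\]
The fraction in \eqref{eq:key2} is therefore at least $\Delta(1-T^2)$.

Next we bound $\gamma$. The function $F(t)=\sqrt t\coth(\tau\sqrt t)$ is increasing and concave, since
\[
\tau F(t)=1+\sum_{i\ge1}\frac{2\tau^2t}{\tau^2t+\pi^2i^2}.
\]
As $[(k-1)r^2+2]/r=k^2-1+2/r\le k^2$, we get $rF(k^2)\ge(k-1)F(r^2)+2F(1)$. This rearranges to $\gamma\ge\coth r\tau-(\coth\tau)/r$. Using $\coth r\tau=(1+T^2)/(2T)$, we obtain $2\gamma T\ge1+T^2-\varrho$.

Combining the two bounds with $\Delta\le1$, we find that \eqref{eq:key2} is at least
\[
1+T^2-\varrho-\Delta\,[1-\varrho(1-T^2)]\ge T^2(1-\varrho)>0 .
\]
This proves the first assertion of the lemma.

For the second, suppose that $G(\alpha)>0$, so that $\Phi(\alpha,\alpha)<2G(\alpha)=\Phi(\alpha,\alpha^2)$. If $\Phi(\alpha,o)\ge2G(\alpha)$ at some $o\in(\alpha^2,\alpha)$, the maximum over $[\alpha^2,\alpha]$ is attained at an interior point. That point is stationary with nonpositive second derivative, which is a contradiction. \hfill\IEEEQED

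\subsection{Proof of Lemma~\ref{lem:second}}

Write $\alpha_n=w/n$, $v=\alpha(1-\alpha)$ and $\chi=1+k\theta^2$. Let $\varsigma^2$ be the variance of the weight under $Q$. The mean $\E A_w$ equals $\binom nw\big/\binom{ln}{lw}$ times the number of ways to choose $m$ even-weight words with total weight $lw$. Stirling's formula and Lemma~\ref{lem:llt} give
\begin{equation}\label{eq:first}
\E A_w\sim\frac{2\sqrt l}{\sqrt{2\pi m\varsigma^2}}\,e^{nG(\alpha_n)} .
\end{equation}

Let $t_i(\E A_w)^2$ be the expected number of ordered pairs of weight-$w$ codewords whose supports share $i$ positions. With $p=p_{i/n}$ formed from $\alpha_n$, this expectation equals $\binom n{np}\big/\binom{ln}{lnp}$ times the number of ways to choose $m$ pairs $(c,c')$ of even-weight words for which the vectors $(|c|,|c'|,|c\cap c'|)$ sum to $(lw,lw,li)$. Here $|c|$ is the Hamming weight. These vectors generate the lattice $2\Z\times2\Z\times\Z$, of index $4$.

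Uniformly for $i/n$ in a small neighborhood of $\alpha^2$, Lemma~\ref{lem:llt} and \eqref{eq:first} give
\begin{equation}\label{eq:ti}
t_i\sim\frac{\sqrt l\,\varsigma^2}{\sqrt{2\pi m\det\Sigma}}\,\exp\{n[\Phi(\alpha_n,i/n)-2G(\alpha_n)]\},
\end{equation}
where $\Sigma$ is the covariance matrix of that vector under the entropy-maximizing law.

At overlap $\alpha^2$ this law is $Q\otimes Q$. The variable $\sum_b(c_b-\alpha)(c'_b-\alpha)$ differs from $|c\cap c'|$ by an affine function of $|c|$ and $|c'|$. It is uncorrelated with both and has variance $rv^2\chi$. Thus at $o=\alpha^2$ we have $\det\Sigma=\varsigma^4rv^2\chi$ and $\partial_o^2\Psi=-r/(v^2\chi)$. Since $\partial_o^2H(p_o)=-1/v^2$ there,
\[
\partial_o\Phi=0,\qquad\partial_o^2\Phi=\frac j{v^2}-\frac l{v^2\chi}=-\frac{1-jk\theta^2}{v^2\chi}<0 .
\]

Put $x_i=(i-w^2/n)/(v\sqrt n)$. For each fixed $K$, uniformly over $|x_i|\le K$, \eqref{eq:ti} becomes
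\[
t_i\sim\frac1{v\sqrt{2\pi n\chi}}\exp\Big(-\frac{1-jk\theta^2}{2\chi}\,x_i^2\Big).
\]
The sum of these terms is at most $(1-jk\theta^2)^{-1/2}+o(1)$.

For a small fixed $\varepsilon>0$, \eqref{eq:ti} also gives $t_i\le Cn^{-1/2}e^{-x_i^2/C}$ whenever $|i/n-\alpha^2|\le\varepsilon$, for some constant $C$. For $i/n>\alpha^2+\varepsilon$ we use $t_i\le n^{O(1)}\exp\{n[\Phi(\alpha_n,i/n)-2G(\alpha_n)]\}$. By Lemma~\ref{lem:nomax} and upper semicontinuity, these terms are uniformly exponentially small. Consequently
\begin{equation}\label{eq:pos}
\sum_{x_i>0}x_it_i=O(1).
\end{equation}

The small overlaps are handled by the averaging argument of the Plotkin bound. In any code, let $n_b$ be the number of weight-$w$ codewords with a $1$ in position $b$. The sum of the overlaps over all ordered pairs is $\sum_bn_b^2\ge A_w^2w^2/n$. Taking expectations gives $\sum_ix_it_i\ge0$.

Together with \eqref{eq:pos}, this shows that $\sum_i|x_i|t_i=O(1)$. The terms with $|x_i|>K$ therefore sum to $O(1/K)$. Letting $n\to\infty$ and then $K\to\infty$ proves the lemma. \hfill\IEEEQED

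\subsection{Proof of Lemma~\ref{lem:cycles}}

The first assertion is the usual Poisson limit for cycles in the configuration model. It also follows from the count below, with the bits ignored.

The reweighted graph can be generated as follows. Choose a word of weight $w$ uniformly, choose $m$ even-weight local words with total weight $lw$ uniformly, and match sockets carrying equal bits uniformly. The local words are distributed as independent samples of $Q$, formed from $\alpha_n$, conditioned on an event of probability of order $n^{-1/2}$. So their empirical distribution tends to $Q$ in probability. We condition on them.

Let $Q_1$ and $Q_2$ be the one- and two-coordinate marginals of $Q$. There are asymptotically $nQ_1(b)lj$ ordered pairs of sockets at a common VN with bit $b$. There are asymptotically $mrkQ_2(b,b')$ ordered pairs at a common CN with bits $b,b'$. A prescribed edge with bit $b$ is present with probability asymptotic to $1/(lnQ_1(b))$. The expected number of cycles of length $2i$ thus tends to
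\[
\frac1{2i}\sum_{b_1,\dots,b_i}\ \prod_{t=1}^ijk\,\frac{Q_2(b_t,b_{t+1})}{Q_1(b_t)}=\Lambda_i(1+\theta^i),\qquad b_{i+1}=b_1,
\]
because the stochastic matrix $Q_2(b,b')/Q_1(b)$ has eigenvalues $1$ and $\theta$.

In a joint factorial moment, families of disjoint cycles contribute the product of these limits. Any other family of distinct cycles spans more edges than nodes, and such families contribute $O(1/n)$. The method of moments gives the Poisson limit. \hfill\IEEEQED

\section{Examples}\label{sec:examples}

\begin{example}[Tanner codes]
Let all VNs be repetition codes of one length, and let all CNs use one code with a transitive automorphism group, such as a Hamming code. Averaging the CN distribution of a depth-$0$ profile over that group preserves balance and does not reduce entropy. Statement 3 of Corollary~\ref{cor:equal} therefore holds for all $0<x\le1$. Hence $\varphi=\varphi_0$, and the formula of \cite{fpcf} is the typical spectral shape on $\cA$.
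\end{example}

\begin{example}[Irregular LDPC codes]
Consider an LDPC ensemble with at least two VN degrees. We show that $\varphi(x)<\varphi_0(x)$ whenever $x<1$ and $\varphi_0(x)>0$.

Otherwise, by Corollary~\ref{cor:equal}, some maximizer has a common socket marginal $p$. Since $\varphi_0(x)>0$, we have $0<p<1$. Varying the VN distributions with the edge marginal fixed gives $xy^{q_t}=p/(1-p)$ for every VN degree $q_t$. Hence $y=1$ and $p=x/(1+x)<1/2$.

This value of $p$ is interior for the CNs, so \eqref{eq:system} applies and gives $z=x$. But the odds of a $1$ at a CN of degree $q$ are then $x(1-a^{q-1})/(1+a^{q-1})<x$, where $a=(1-x)/(1+x)$. This contradicts $p/(1-p)=x$.

At any $\alpha$ with $G(\alpha)=\varphi_0(x)-\alpha\log x$ for such an $x$, it follows that $G_\infty(\alpha)<G(\alpha)$. At these weights a typical code has exponentially fewer codewords than the ensemble average, as predicted in \cite{dmu}.
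\end{example}

\begin{example}[Minimum distance]
For $l=3$ and $r=4,6,10$, the values of $\alpha^*$ tabulated in \cite{fpcf} are $0.112159$, $0.022733$ and $0.003785$. By Corollary~\ref{cor:dmin}, these are the limits in probability of $d_{\min}/n$, to the precision shown.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The typical exponent of the weight enumerator on $(0,1]$ has been determined for every irregular D-GLDPC ensemble, together with the typical spectral shape on the set $\cA$ and a criterion for the average exponent to be typical. For regular LDPC ensembles, the typical spectrum and minimum distance have been found for all degrees with positive design rate.

Two limitations remain. For a general ensemble, only the upper bound $G_\infty$ is proved outside $\cA$, so its typical minimum distance is still undetermined. Also, the size of the depth-$d$ problem can grow doubly exponentially in $d$. Thus \eqref{eq:rate} makes $\varphi$ computable to any accuracy, but not efficiently.

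\appendices
\section{Some Useful Lemmas}

The first lemma is a form of the Griffiths--Kelly--Sherman inequalities \cite{ks}, proved here by Ginibre's duplication argument \cite{ginibre}. We use the convention $0^0=1$.

\begin{lemma}\label{lem:gks}
Let $f_i$ be finitely many linear forms on a finite binary vector space, let $y_i\in[0,1]$, and put $F(v)=\prod_iy_i^{f_i(v)}$.
\begin{enumerate}
\item For any bits $\epsilon_i$, $\ \sum_v\prod_iy_i^{f_i(v)\oplus\epsilon_i}\le\sum_vF(v)$.
\item For linear forms $f,g$, let $Z_{ab}$ be the sum of $F(v)$ over $f(v)=a$, $g(v)=b$. Then $Z_{ab}\le Z_{00}$ and $Z_{01}Z_{10}\le Z_{00}Z_{11}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Write $y^b=\frac{1+y}2+(-1)^b\frac{1-y}2$ and expand the product. Every character has a nonnegative sum over the space, and the $\epsilon_i$ only change the signs of some terms. This proves Part~1. Adjoining $f$ and $g$ with parameter $y=0$ gives $Z_{ab}\le Z_{00}$.

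Both products in Part~2 are sums of $F(v)F(v+\delta)$ over $v$ and over those $\delta$ with $f(\delta)=g(\delta)=1$. In $Z_{00}Z_{11}$ the vector $v$ satisfies $f(v)=g(v)=0$, and in $Z_{01}Z_{10}$ it satisfies $f(v)=0$, $g(v)=1$. For fixed $\delta$,
\[
F(v)F(v+\delta)=F(\delta)\prod_{i:\,f_i(\delta)=0}(y_i^2)^{f_i(v)} .
\]
The inequality just proved therefore applies for each $\delta$.
\end{IEEEproof}

The next lemma is the lattice local limit theorem in saddle-point form; see \cite{br} and \cite[App.~D]{mct}.

\begin{lemma}\label{lem:llt}
Let $\Omega$ be a finite set. Let $T:\Omega\to\Z^e$ take the value $0$, and let its values generate a lattice $\mathcal L$ of finite index. For $u\in\mathcal L$, let $P$ be the law of largest entropy on $\Omega$ under which $T$ has mean $u/m$, and let $\Sigma$ be the covariance matrix of $T$ under $P$. The number of $(\omega_1,\dots,\omega_m)$ with $\sum_iT(\omega_i)=u$ is at most $e^{mH(P)}$. It is asymptotic to
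\[
[\Z^e:\mathcal L]\,\big((2\pi m)^e\det\Sigma\big)^{-1/2}\exp(mH(P)),
\]
uniformly for $u/m$ in compact subsets of the interior of the convex hull of $T(\Omega)$.
\end{lemma}

The last is the small subgraph conditioning theorem of Robinson and Wormald, in the form given by Janson \cite[Theorem~1]{janson}.

\begin{lemma}\label{lem:janson}
Let $Y_n\ge0$ with $\E Y_n>0$, and let $X_{1,n},X_{2,n},\dots$ be nonnegative integer random variables on the same space. Let $\Lambda_i>0$ and $\delta_i>-1$. Suppose that:
\begin{enumerate}
\item the $X_{i,n}$ converge jointly to independent Poisson variables $Z_i$ with means $\Lambda_i$;
\item under the law reweighted by $Y_n/\E Y_n$, they converge jointly to independent Poisson variables with means $\Lambda_i(1+\delta_i)$;
\item $\limsup_n\E Y_n^2/(\E Y_n)^2\le\exp(\sum_i\Lambda_i\delta_i^2)<\infty$.
\end{enumerate}
Then $Y_n/\E Y_n$ converges in distribution to $\prod_i(1+\delta_i)^{Z_i}e^{-\Lambda_i\delta_i}$, which is almost surely positive.
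\end{lemma}

\end{document}
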